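\documentclass[]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dt}{{\bullet}}
\newcommand{\dB}{\underline{\Omega}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Frobenius Amplitude and Vanishing, One Stratum at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
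We give a short proof of Arapura's vanishing theorem for the Du Bois complex
of a singular complete variety. Only one smooth pair at a time is reduced
modulo $p$. The logarithmic form of the theorem needs a hypothesis on the
boundary, which we supply.
\end{abstract}

\maketitle

Let $X$ be a complete complex variety, possibly singular, and let $\dB_X^j$ be
Du Bois' substitute \cite{dubois} for the sheaf of $j$-forms. Arapura
\cite{ara3} showed that any bounded complex $\F^\dt$ of locally free sheaves
satisfies
\begin{equation}\label{eq:main}
H^i(X,\dB_X^j\otimes\F^\dt)=0\quad\text{for } i+j>\dim X+\phi(\F^\dt),
\end{equation}
where $\phi$ is the Frobenius amplitude. (The sign $\ge$ in his introduction is
a misprint.) His proof reduces a whole simplicial resolution modulo $p$, and it
requires Deligne-Illusie decompositions which are compatible with all the face
maps. Its last step relies on a second vanishing theorem, namely that
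$\mathcal H^i(\dB_X^j)=0$ for $i+j>\dim X$ \cite{gnpp,steenbrink}. Our aim is
to prove \eqref{eq:main} with neither of these, and without ultraproducts. We
cut $X$ into its smooth and singular parts while still in characteristic $0$.
The singular part is handled by induction. The smooth part contributes the
sheaves $\Omega_Y^j(\log E)(-E)$ on a single resolution $Y$. Frobenius lets us
trade $-E$ for a relatively ample divisor, and then Serre vanishing removes all
the higher direct images.

The last corollary of \cite{ara3} asserts \eqref{eq:main} also for
$\dB_X^j(\log Z)$, where $Z$ is any closed set with dense complement. In this
generality it is false: a point in $\PP^2$ is a counterexample
(example~\ref{ex:point}). We prove it as stated whenever the inclusion
$X-Z\to X$ is affine, for instance when $Z$ is empty or is the support of an
effective Cartier divisor. For arbitrary $Z$ we prove it with a correction
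term, which the same example shows cannot be lowered in general. The
Frobenius splitting of the Du Bois complex, which is the intermediate result
of \cite{ara3}, is neither used nor reproved.

The tools are known ones. Lemma~\ref{lemma:step} combines the argument of
Deligne, Illusie and Raynaud \cite{di} with a lemma of Hara \cite{hara}. This
combination is used on smooth varieties in \cite{ara1,ampw,sun}. The closest
precedent is \cite{ara1}, where relatively ample exceptional divisors already
appear, and which essentially contains the case $E=B$, $c=0$ of
proposition~\ref{prop:smooth} for vector bundles on projective varieties. For
ample line bundles, the link between $\dB_X^j$ and $\Omega_Y^j(\log E)(-E)$
goes back to \cite{steenbrink,gnpp}. What we add is the observation that these
tools suffice for the singular theorem, and that a twisting divisor with
coefficients of both signs takes care of the poles along $Z$.

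\section{$F$-amplitude}

Varieties are reduced and separated, but may be reducible. Cohomology of a
complex means hypercohomology, and $Fr$ is the absolute Frobenius. Let $\F^\dt$
be a bounded complex of locally free sheaves of finite rank on a complete
variety $X$. In characteristic $p>0$, the inequality $\phi(\F^\dt)\le\mu$ means
that for each coherent sheaf $\E$,
$$H^i(X,\E\otimes Fr^{N*}\F^\dt)=0\quad\text{for } i>\mu,\ N\gg0.$$
Over $\C$, one passes to a {\em thickening}, that is, a flat model of the data
over a finitely generated subring $A\subset\C$. A subscript $s$ denotes the
fibre over a closed point $s\in\Spec A$. The inequality is then required for all
$s$ in a dense open set in \cite{ara1}, and only for a set of $s$ which is
large with respect to a filter in \cite{ara3}. We need no more than the
following condition.

\begin{itemize}
\item[$(*_\mu)$] For every coherent sheaf $\E$ on $X$ and every thickening of
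$(X,\F^\dt,\E)$, there exist a closed point $s$ and an integer $N\ge1$ such
that $H^i(X_s,\E_s\otimes Fr^{N*}\F_s^\dt)=0$ for all $i>\mu$.
\end{itemize}

With either definition this holds for $\mu=\phi(\F^\dt)$, because large sets
are nonempty. (For complexes, \cite{ara3} imposes the vanishing on an
ultraproduct of the fibres. Apply this to the pullback of $\E$. The \v{C}ech
complex there is the ultraproduct of the \v{C}ech complexes of the fibres, so
the vanishing holds on almost all fibres, and we get $(*_\mu)$ again.)

We recall the standard fact used to compare the fibres of a thickening.

\begin{lemma}\label{lemma:bc}
Take a thickening of a proper morphism $f:Y\to X$ and of a bounded complex
$\G^\dt$ of coherent sheaves on $Y$. After inverting a nonzero element of $A$,
the sheaves $R^qf_*\G^\dt$ are flat over $A$ and commute with every base change
of $A$. In particular, when $Y$ is complete we can arrange that
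$\dim H^i(Y_s,\G_s^\dt)=\dim H^i(Y,\G^\dt)$ for all $i$ and $s$.
\end{lemma}

\begin{proof}
By generic flatness, we can make the terms of $\G^\dt$ and the finitely many
nonzero $R^qf_*\G^\dt$ flat over $A$. Over an affine open set of the target,
the direct image is computed by a bounded \v{C}ech complex of flat $A$-modules
with flat cohomology. The cohomology of such a complex commutes with any tensor
product over $A$. For the last statement, take $X$ to be a point.
\end{proof}

\section{Vanishing on a smooth pair}

In this section $Y$ is smooth and $B\subset Y$ is a simple normal crossing
divisor. Given a divisor $G$ supported on $B$, with coefficients of any sign,
we abbreviate
$$\Omega^j(G)=\Omega_Y^j(\log B)\otimes\OO_Y(G).$$
These sheaves form a subcomplex $\Omega^\dt(G)$ of the complex of rational
forms. We use the theorem of Deligne and Illusie \cite[4.2.3]{di} in its
original form, with no functoriality.

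\begin{thm}[Deligne-Illusie]\label{thm:di}
Suppose that $(Y,B)$ is defined over a perfect field $\kappa$ of characteristic
$p>\dim Y$, and that it lifts to $W_2(\kappa)$. Then
$$Fr_*\Omega_Y^\dt(\log B)\cong\bigoplus_j\Omega_Y^j(\log B)[-j]$$
in the derived category of $\OO_Y$-modules.
\end{thm}

\begin{lemma}\label{lemma:step}
Under the same assumptions, let $\V^\dt$ be a bounded complex of locally free
sheaves on $Y$, and let $\ell$ be an integer. If
$H^{\ell-j}(Y,\Omega^j(G)\otimes Fr^*\V^\dt)=0$ for all $j$, then
$H^{\ell-j}(Y,\Omega^j(\lfloor G/p\rfloor)\otimes\V^\dt)=0$ for all $j$.
\end{lemma}

\begin{proof}
Put $G_0=\lfloor G/p\rfloor$. We first check, as in \cite[3.3]{hara}, that
$\Omega^\dt(pG_0)\subseteq\Omega^\dt(G)$ is a quasi-isomorphism. One can get
from $G$ to $pG_0$ by steps $G'\mapsto G'-B_1$, where $B_1$ is a component of
$B$ whose coefficient $a$ in $G'$ is prime to $p$. Choose local coordinates in
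which the components of $B$ are coordinate hyperplanes and $B_1=\{x_1=0\}$.
Contraction $\iota$ with $x_1\partial/\partial x_1$ preserves $\Omega^\dt(G')$
and $\Omega^\dt(G'-B_1)$. The Lie derivative $d\iota+\iota d$ kills the
standard basis of $\Omega_Y^j(\log B)$, maps $\OO_Y$ into $x_1\OO_Y$, and
multiplies the monomial generating $\OO_Y(G')$ by $-a$. So it acts on
$\Omega^\dt(G')/\Omega^\dt(G'-B_1)$ as the unit $-a$, and this quotient is
acyclic.

Since $d$ commutes with multiplication by $p$th powers, theorem~\ref{thm:di}
now gives
$$Fr_*\Omega^\dt(G)\cong Fr_*\Omega^\dt(pG_0)
\cong Fr_*\Omega_Y^\dt(\log B)\otimes\OO_Y(G_0)
\cong\bigoplus_j\Omega^j(G_0)[-j].$$
Tensor with $\V^\dt$ and take $H^\ell$. On the right we get the sum of the
groups in the conclusion. On the left, filter by the degree of forms. By the
projection formula, the groups $H^\ell$ of the graded pieces are those in the
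hypothesis. So the left side vanishes.
\end{proof}

From here on the ground field is $\C$.

\begin{prop}\label{prop:smooth}
Let $f:Y\to X$ be a morphism of complete varieties, with $(Y,B)$ as above. Let
$G$ be a divisor supported on $B$, and let $E$ be the sum of the components of
$B$ having negative coefficient in $G$. Suppose that $R^qf_*\Omega^j(G)=0$ for
all $q>c$ and all $j$. If $\F^\dt$ satisfies $(*_\mu)$ on $X$, then
$$H^i(Y,\Omega_Y^j(\log B)(-E)\otimes f^*\F^\dt)=0
\quad\text{for } i+j>\dim Y+\mu+c.$$
\end{prop}

\begin{proof}
Choose a thickening of all the data, and put
$\E=\bigoplus_{q,j}R^qf_*\Omega^j(G)$. After inverting an element of $A$, we can
assume the following.
\begin{enumerate}
\item The ring $A$ is smooth over $\Z$, and the model of $(Y,B)$ is a smooth
proper pair with relative simple normal crossings. Hence each $(Y_s,B_s)$ lifts
to $W_2(\kappa(s))$.
\item Each residue characteristic $p$ exceeds $\dim Y$ and the absolute values
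of the coefficients of $G$. Hence
$\lfloor G/p\rfloor=\lfloor -E/p\rfloor=-E$.
\item Lemma~\ref{lemma:bc} holds for the sheaves $R^qf_*\Omega^j(G)$ and for
the groups in the conclusion.
\end{enumerate}
Take $s$ and $N$ as in $(*_\mu)$. The Leray spectral sequence
$$H^a(X_s,R^qf_{s*}\Omega^j(G_s)\otimes Fr^{N*}\F_s^\dt)\Rightarrow
H^{a+q}(Y_s,\Omega^j(G_s)\otimes Fr^{N*}f_s^*\F_s^\dt)$$
is concentrated in $a\le\mu$, $q\le c$. So for $\ell>\dim Y+\mu+c$,
$$H^{\ell-j}(Y_s,\Omega^j(G_s)\otimes Fr^{N*}f_s^*\F_s^\dt)=0
\quad\text{for all } j.$$
Apply lemma~\ref{lemma:step} $N$ times. Each application removes one Frobenius.
By (2), the first replaces $G$ by $-E$, and the others leave $-E$ unchanged.
This proves the vanishing on $Y_s$, and by (3) it holds on $Y$.
\end{proof}

\section{Vanishing for the Du Bois complex}

Let $Z\subset X$ be a closed set with dense complement $U$. By a
{\em resolution} of $(X,Z)$ we mean a finite semisimplicial scheme
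$\varepsilon:X_\dt\to X$ which satisfies cohomological descent over $U$, whose
terms are smooth and proper over $X$, and on which the preimage of $Z$ is a
simple normal crossing divisor. Resolutions exist, and can be chosen compatibly
with a given morphism \cite[chap.~I]{gnpp}, \cite[\S5.2]{ps}. Writing $\log Z$
for logarithmic poles along the preimage of $Z$, one defines
$$\dB_X^j(\log Z)=\R\varepsilon_*\Omega_{X_\dt}^j(\log Z).$$
By \cite[\S6]{dubois}, this object of the derived category is independent of
the resolution and functorial in the pair; see also \cite[1.2]{kovacs}. It is
$\dB_X^j$ when $Z$ is empty. (Descent is often required over all of $X$, with
components lying over $Z$ allowed. Such components are assigned the zero sheaf,
and descent over $Z$ can always be restored by adjoining them. So the two
conventions agree.)

The triangle below is well known when $Z=\emptyset$ \cite[\S7.3]{ps}, and
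the poles cause no new difficulty.

\begin{lemma}\label{lemma:triangle}
Let $Z$ and $\Sigma$ be nowhere dense closed subsets of a variety $W$, with no
component of $\Sigma$ contained in $Z$. Let $f:Y\to W$ be a proper map from a
smooth variety which is an isomorphism over $W-(\Sigma\cup Z)$. Suppose that
$B=f^{-1}(\Sigma\cup Z)$ and $D=f^{-1}Z$ are simple normal crossing divisors,
and let $E$ be the divisor $B-D$. Then there is a distinguished triangle
$$\R f_*\Omega_Y^j(\log B)(-E)\to\dB_W^j(\log Z)\to\dB_\Sigma^j(\log Z)
\stackrel{+1}{\longrightarrow}$$
\end{lemma}

\begin{proof}
The divisor $E$ maps to $\Sigma$, and over $W-Z$ it is the full preimage of
$\Sigma$. Choose compatible resolutions $E_\dt\to\Sigma_\dt$ of $(E,E\cap D)$
and $(\Sigma,\Sigma\cap Z)$. Their mapping cylinder, with terms
$W_n=\Sigma_n\sqcup E_{n-1}$ where $E_{-1}=Y$, is a resolution of $(W,Z)$.
Computing with it gives a triangle of the required shape, whose first term is
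$$\R f_*\,\mathrm{Cone}\bigl(\Omega_Y^j(\log D)\to\dB_E^j(\log D)\bigr)[-1].$$
Now compute $\dB_E^j(\log D)$ with the resolution by intersections of the
components $E^a$ of $E$. The shifted cone becomes
$$\Omega_Y^j(\log D)\to\bigoplus_a\Omega_{E^a}^j(\log D)\to
\bigoplus_{a<b}\Omega_{E^a\cap E^b}^j(\log D)\to\ldots$$
We claim that this resolves $\Omega_Y^j(\log B)(-E)$. In formal coordinates
adapted to $B$, the complex is a product of pieces indexed by the monomial
forms $x^\alpha\bigwedge_{t\in J}d\log x_t$ in $\Omega_Y^j(\log D)$. Each piece
is the augmented cochain complex of a simplex, whose vertices are the
components $\{x_a=0\}$ of $E$ with $\alpha_a=0$. It is acyclic unless there are
no vertices, and this happens exactly for the monomials of
$\Omega_Y^j(\log B)(-E)$.
\end{proof}

We attach an integer $c$ to $(X,Z)$ as follows.
\begin{itemize}
\item If the inclusion $U\to X$ is affine, take $c=0$.
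\item Otherwise, take any $c$ such that $Z$ is the zero set of an ideal sheaf
which is locally generated by $c+1$ elements.
\end{itemize}
It enters only through the next lemma. This can be skipped if $Z$ is empty or
is the support of an effective Cartier divisor, since then $X'=X$ will do. The
affine case is a relative form of a construction of Goodman \cite{goodman}.

\begin{lemma}\label{lemma:boundary}
There is a proper map of varieties $\pi:X'\to X$ which is an isomorphism over
$U$, and an effective Cartier divisor $H$ with support $\pi^{-1}Z$, such that
for each coherent sheaf $\E$ on $X'$,
$$R^q\pi_*\E(mH)=0\quad\text{for } q>c,\ m\gg0.$$
\end{lemma}

\begin{proof}
In the second case, blow up the ideal. The fibres embed in $\PP^c$, so
$R^q\pi_*$ vanishes on coherent sheaves for $q>c$.

In the first case, the direct image of $\OO_U$ is generated as an
$\OO_X$-algebra by a coherent subsheaf $\M$. So $U$ is a closed subscheme of
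$\mathbf{Spec}\,\Sym\M$. Let $X'$ be its closure in $\PP(\M\oplus\OO_X)$, and
let $H$ be the section of $X'$ by the hyperplane at infinity. Then $X'-H=U$.
Also $\pi^{-1}U=U$, because $U$ is dense in $\pi^{-1}U$ and, being a section
of $\pi$, closed in it. Since $H$ is $\pi$-ample, Serre vanishing applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a complete complex variety, with $Z$ and $c$ as above. Let $\F^\dt$
be a bounded complex of locally free sheaves satisfying $(*_\mu)$, for instance
with $\mu=\phi(\F^\dt)$. Then
$$H^i(X,\dB_X^j(\log Z)\otimes\F^\dt)=0\quad\text{for } i+j>\dim X+\mu+c.$$
In particular \eqref{eq:main} holds, and it holds with poles along $Z$ whenever
$X-Z\to X$ is affine.
\end{thm}

\begin{proof}
Fix $i,j$ in this range. We show that
$H^i(W,\dB_W^j(\log Z)\otimes\F^\dt|_W)=0$ for every closed $W\subseteq X$ with
no component in $Z$. We use induction on $\dim W$, starting from the empty set.

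Let $\Sigma$ be the closure of $W_{\rm sing}-Z$, and let $W'$ be the closure of
$W-Z$ in $X'$. The preimage $T\subset W'$ of $\Sigma\cup Z$ is nowhere dense and
contains the singular locus of $W'$. Blow up $T$ and then apply Hironaka's
theorem \cite{hironaka}. We obtain a composite $g:Y\to W'$ of blow ups with
centres over $T$, such that $Y$ is smooth and $B=g^{-1}T$ is a simple normal
crossing divisor. A suitable positive combination $\Delta$ of the pulled back
exceptional divisors has $-\Delta$ relatively ample for $g$. Its support is all
of $B$, because we began by blowing up $T$. Put $f=\pi\circ g$, let $D$ be the
support of $g^*H$, and let $E=B-D$.

By Serre vanishing, there is an $a>0$ such that $R^qg_*\Omega^t(-a\Delta)=0$
for all $q>0$ and all $t$. Set
$$G=m\,g^*H-a\Delta,\qquad m\gg0.$$
The coefficients of $G$ are positive along $D$ and negative along $E$. By the
projection formula and lemma~\ref{lemma:boundary},
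$$R^qf_*\Omega^t(G)=R^q\pi_*\bigl(g_*\Omega^t(-a\Delta)\otimes\OO_{X'}(mH)\bigr)=0
\quad\text{for } q>c.$$
So proposition~\ref{prop:smooth} gives
$H^i(Y,\Omega_Y^j(\log B)(-E)\otimes f^*\F^\dt)=0$. Tensor the triangle of
lemma~\ref{lemma:triangle} with $\F^\dt|_W$. We have just seen that $H^i$ of the
first term vanishes, and $H^i$ of the third vanishes by induction. Hence so does
$H^i$ of the second.
\end{proof}

A vector bundle $\F$ is {\em $k$-ample} in the sense of Sommese \cite{sommese}
if some positive power of $\OO_{\PP(\F)}(1)$ is globally generated and defines
a map with fibres of dimension at most $k$. In \cite{ara3}, the next result (with
$c=0$) is deduced from the bounds on $\phi$ in \cite{ara1,ara2}. Le Potier's
reduction to line bundles \cite{lepotier} makes these unnecessary.

\begin{cor}
If $\F$ is $k$-ample of rank $r$, then $H^i(X,\dB_X^j(\log Z)\otimes\F)=0$ for
$i+j\ge\dim X+r+k+c$.
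\end{cor}

\begin{proof}
Let $\rho:P=\PP(\F)\to X$ be the projection and $L=\OO_P(1)$. The pair
$(P,\rho^{-1}Z)$ admits the same $c$, and a resolution $X_\dt$ of $(X,Z)$ pulls
back to a resolution $P_\dt$ of it. The sheaf $\Omega_{P_n}^j(\log Z)$ is
filtered with quotients
$\rho^*\Omega_{X_n}^{j-b}(\log Z)\otimes\Omega_{P_n/X_n}^b$. Since
$\Omega^b_{\PP^{r-1}}(1)$ has no cohomology for $b>0$, the natural maps
$$\Omega_{X_n}^j(\log Z)\otimes\F\to\R\rho_*(\Omega_{P_n}^j(\log Z)\otimes L)$$
are isomorphisms. So our group equals $H^i(P,\dB_P^j(\log Z)\otimes L)$.

As $\dim P=\dim X+r-1$, it remains to check $(*_k)$ for $L$. Given a
thickening, after inverting an element of $A$, some $L^d$ defines a map $h$ to
projective space over $A$ with fibres of dimension at most $k$. Fix any $s$, and
write $p^N=ud+v$ with $0\le v<d$, so that
$Fr^{N*}L_s=L_s^v\otimes h_s^*\OO(u)$. For $N\gg0$, Serre vanishing gives
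$$H^i(P_s,\E_s\otimes Fr^{N*}L_s)
=H^0\bigl(R^ih_{s*}(\E_s\otimes L_s^v)\otimes\OO(u)\bigr),$$
and this is zero for $i>k$.
\end{proof}

\begin{ex}\label{ex:point}
Let $Z$ be a point of $X=\PP^n$, $n\ge2$, and let $\F=\OO(1)$. Then
$\phi(\F)=0$, and we can take $c=n-1$. The blow up $f:Y\to X$ of $Z$, with
exceptional divisor $D$, is a resolution of $(X,Z)$. So
$\dB_X^n(\log Z)=\R f_*\omega_Y(D)$. We have
$H^*(Y,\omega_Y\otimes f^*\F)=H^*(\PP^n,\OO(-n))=0$, and $f^*\F$ is trivial on
$D$. The residue sequence $0\to\omega_Y\to\omega_Y(D)\to\omega_D\to0$ therefore
yields
$$H^{n-1}(X,\dB_X^n(\log Z)\otimes\F)\cong H^{n-1}(D,\omega_D)\cong\C.$$
Here $i+j=2n-1=\dim X+\phi(\F)+c$. Thus the bound of theorem~\ref{thm:main} is
sharp, and the term $c$ cannot be omitted.
\end{ex}

For an ample line bundle and $Z=\emptyset$, theorem~\ref{thm:main} is Navarro
Aznar's theorem \cite[chap.~V]{gnpp}. The extension to poles is due to Kov\'acs
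\cite{kovacs}, who works under a positivity hypothesis on the boundary. For an
ample line bundle, his hypothesis holds when $Z$ is the support of an effective
Cartier divisor.

\end{document}
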